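\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\cro}{cr}

\title{Non-crossing Multicolour Poisson Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent Poisson processes of several colours in $\R^d$ are to be partitioned, in a translation-invariant way, into families with allowed colour compositions. Amir, Angel and Holroyd determined when this is possible, and asked when the families can have disjoint convex hulls. We show that the critical family size equals the dimension. If all families have fewer than $d$ points, then disjoint hulls can be achieved whenever an invariant partition exists at all. For every size $k\ge d$ this fails.

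The negative half rests on a sharp crossing inequality for simplices. It shows that the exponential bound of Ajtai, Chv\'atal, Newborn and Szemer\'edi on the number of non-crossing planar matchings extends to random points in every dimension. The same method shows that the largest packing among $n$ random boxes has order $\sqrt n$ in every dimension, answering a question of Coffman, Lueker, Spencer and Winkler.
\end{abstract}

\section{Introduction}

Translation-invariant matchings between a red and a blue Poisson process were studied by Holroyd, Pemantle, Peres and Schramm \cite{HPPS}, who recorded a question of Peres: in the plane, can the line segments joining partners be kept from crossing? (See also \cite{H}.) Amir, Angel and Holroyd \cite{AAH} replaced red-blue pairs by an arbitrary list of allowed colour combinations, and found exactly when the points can be partitioned invariantly into such families. They asked when the families can be chosen to have disjoint convex hulls.

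For families of $k$ points, general position settles the matter when $d\ge 2k-1$, since then two hulls never meet. In this article we find the exact dimension from which crossings can be avoided for every list of colour combinations. It is $d=k+1$. In lower dimensions there is an entropy obstruction: non-crossing partitions are too few to meet all colour constraints.

Here is the setting. Let $d\ge2$, and let $\Pi_1,\dots,\Pi_q$ be independent Poisson processes on $\R^d$ with intensities $\lambda=(\lambda_1,\dots,\lambda_q)\in(0,\infty)^q$. Points of $\Pi_i$ have \textbf{colour} $i$. The \textbf{type} of a finite set of points is the vector counting its points of each colour, and the \textbf{size} of a type is the sum of its entries. Given a finite set $V\subset\N^q\setminus\{0\}$, a \textbf{$V$-matching scheme} is a random partition of all the points into \textbf{families} with types in $V$. Additional randomness is allowed. The scheme is \textbf{invariant} if the joint law of the points and the partition is invariant under translations.

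We call $(V,\lambda)$ a \textbf{rule}. By \cite[Theorem 1]{AAH}, an invariant scheme exists if and only if $\lambda$ lies in $\cone(V)$, the set of non-negative linear combinations of elements of $V$. A collection of finite sets is \textbf{non-crossing} if their convex hulls are pairwise disjoint.

\begin{thm}\label{T:main}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Suppose that every type in $V$ has size at most $d-1$. Then an invariant non-crossing $V$-matching scheme exists if and only if $\lambda\in\cone(V)$.
\item[(ii)] There is $q_0=q_0(d)$ with the following property. Let $k\ge d$ and $q\ge q_0$, let $\lambda=(1,\dots,1)$, and let the allowed families be the sets of $k$ points of a single colour. Then no invariant non-crossing scheme exists, although $\lambda$ lies in the interior of $\cone(V)$.
\end{enumerate}
\end{thm}

We call sizes below $d$ \textbf{flexible}, and the others \textbf{rigid}. Part (i) includes the critical rules, with $\lambda$ on the boundary of the cone. Part (ii) makes no moment assumption on the family diameters. It is a special case of a general obstruction. Let $\pi_k$ be the probability that $k$ independent colours, chosen with probabilities proportional to $\lambda$, form an allowed type, and put
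\[
\theta(V,\lambda):=\max_k \pi_k^{1/k}.
\]

\begin{thm}[Improbable rules]\label{T:rigid}
For each $d\ge2$ there are numbers $0<\theta_d\le\theta_{d+1}\le\cdots$, depending on $d$ and tending to $1$, such that the following holds for every $k\ge d$. If all types in $V$ have size at least $k$ and $\theta(V,\lambda)<\theta_k$, then no invariant non-crossing $V$-matching scheme exists.
\end{thm}

Here are some examples, in each of which the intensities are equal.

\begin{enumerate}
\item \textbf{Rainbow families.} Each family has one point of each of $q\ge2$ colours. An invariant non-crossing scheme exists if $q\le d-1$; for instance, there is one with red-green-blue triangles in $\R^4$. On the other hand $\theta=(q!)^{1/q}/q\le3/4$, so for each $d$ there is none when $q$ is large.
\item \textbf{Segregation.} There are two colours, and each family has $k\ge2$ points of the same colour. A non-crossing scheme exists if $k\le d-1$. Since $\theta\le2^{-1/2}$, there is none when $k$ is large. Thus two colours already suffice for an obstruction.
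\item \textbf{Monochrome families.} In Theorem \ref{T:main}(ii) we have $\theta=q^{-(k-1)/k}\le q^{-1/2}$, so that statement follows from Theorem \ref{T:rigid}.
\end{enumerate}

These theorems do not decide every individual rule with rigid sizes. In particular they say nothing about rainbow families with $q=d$, which include the planar red-blue rule.

\paragraph{Crossings of simplices.}
Let $Q\subset\R^d$ be a convex body of volume $1$. Two elements of $Q^k$ \textbf{cross} if their convex hulls meet. For a Borel set $S\subset Q^k$, write $|S|$ for its Lebesgue measure, and $\cro(S)$ for the measure of the set of crossing pairs in $S\times S$.

\begin{thm}[Crossing inequality]\label{T:cross}
Let $k\ge d\ge2$. There are $c,C\in(0,\infty)$, depending only on $d$ and $k$, such that every Borel set $S\subset Q^k$ satisfies
\begin{equation}\label{e:cross}
\cro(S)\ge c\,|S|^{2+1/(k-1)}.
\end{equation}
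Moreover, the probability $p_s$ that $s$ independent uniform elements of $Q^k$ are non-crossing satisfies
\[
e^{-s}s^{-(k-1)s}\le p_s\le e^{Cs}s^{-(k-1)s}.
\]
\end{thm}

Inequality \eqref{e:cross} is sharp: cut $Q$ into slabs of equal volume, and take the tuples that lie in a single slab. It fails for $2\le k<d$, as we note in Section \ref{s:cross}.

\begin{thm}[Counting]\label{T:count}
Take $n$ independent uniform points in $Q$.
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-n}$, there are at most $e^{Cn}$ non-crossing collections of sets of these points in which every set has size at least $d$. Here $C$ depends only on $d$.
\item[(ii)] For each $\eps>0$ there is $k=k(d,\eps)$ such that, with probability tending to $1$, there are at most $e^{\eps n}$ non-crossing collections in which every set has size at least $k$ and at most $n/k$ points are uncovered.
\end{enumerate}
\end{thm}

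For $d=k=2$, \eqref{e:cross} is a continuum form of the crossing lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS} and Leighton \cite{L}. In the plane, (i) holds for \emph{all} point sets in general position \cite{ACNS,SW}, and this already implies the planar case of Theorem \ref{T:main}(ii).

In higher dimensions the randomness is essential. Take $s$ disjoint segments on each of two skew lines in $\R^3$. Any bijection between the two sets of segments gives $s$ disjoint tetrahedra on the $4s$ endpoints, and this survives small perturbations. So a set of $n$ points can carry $(n/4)!$ non-crossing collections. Crossing inequalities for simplices on arbitrary point sets were proved in \cite{DE,DP}. They apply only when there are many more simplices than points, and do not give Theorem \ref{T:count}.

\paragraph{Random boxes.}
A \textbf{random box} is the axis-parallel box having two independent uniform points of $[0,1]^d$ as opposite corners. Let $B_n$ be the largest number of pairwise disjoint boxes among $n$ independent random boxes. Coffman, Lueker, Spencer and Winkler \cite{CLSW} proved that $\E B_n$ has order $\sqrt n$ when $d=2$. For $d\ge3$ they showed that $c\sqrt n\le\E B_n\le C(n\log^{d-1}n)^{1/2}$, and left the true order open. We are not aware of a later improvement.

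\begin{thm}[Packing boxes]\label{T:box}
For every $d$ we have $\E B_n\le C\sqrt n$, where $C$ depends only on $d$.
\end{thm}

\subsection{Further notation and tools}

We write $\#$ for cardinality and $\conv$ for the convex hull. The letters $c,C$ denote positive constants that may change from line to line. Expectations of sums over tuples of distinct Poisson points are computed with the multivariate Mecke formula \cite[Theorem 4.4]{LP}: insert the points, and integrate against the intensity.

We also use the following weak form of \cite[Theorem 2]{MR}. The codegree of two vertices in a hypergraph is the number of edges containing both.

\begin{prop}[Molloy and Reed]\label{P:MR}
For each $k\ge2$ there is $c>0$ such that the following holds for all large $\Delta$. The edges of any $k$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\sqrt\Delta$ can be partitioned into at most $\Delta+\Delta^{1-c}$ classes, each consisting of disjoint edges.
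\end{prop}

\paragraph{Structure of the paper.}
Section \ref{s:flex} proves Theorem \ref{T:main}(i). The later sections do not depend on it. Section \ref{s:cross} proves Theorem \ref{T:cross}, by way of an inequality for random determinants. Theorems \ref{T:count} and \ref{T:rigid} are deduced in Section \ref{s:rigid}, and Theorem \ref{T:box} in Section \ref{s:box}. Section \ref{s:open} lists open questions.

\section{The flexible case}\label{s:flex}

We must construct a non-crossing scheme when $\lambda\in\cone(V)$ and all sizes are at most $d-1$. If $d\le3$, every such scheme is non-crossing by general position. So assume $d\ge4$, and put $k=d-1$.

We first simplify the rule, as in \cite[Section 5]{AAH}. Write $\lambda=\sum_{j=1}^J a_j\mathbf v^j$ with $a_j>0$ and $\mathbf v^j\in V$. For each $j$ take $k$ independent Poisson processes of intensity $a_j$. We say that their points have \textbf{species} $j$ and \textbf{shades} $1,\dots,k$. In this section a \textbf{family} means $k$ points of one species, one of each shade. It suffices to find an invariant non-crossing partition into such families. Indeed, we may then give colour $i$ to $\mathbf v^j_i$ of the shades of species $j$, for each $i$ and $j$, and delete the unused shades.

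The idea is to use nearly collinear families. When $k<d$, there is a range of widths for which every point lies in many such families, while most of them cross no other. This lets us cover almost all the points of a box. The remaining points are covered using fresh points in a neighbouring box, as in the cover-down step of iterative absorption \cite{GKLO}. A hierarchy of boxes, taken from \cite{H}, then pushes the leftover points off to infinity.

\subsection{Thin sets}

Let $\omega$ be the uniform probability measure on the unit sphere. For a unit vector $\theta$ and $0<\rho\le1$, define the convex cone
\[
C(x,\theta,\rho):=\{x+t\phi:\ t\ge0,\ |\phi|=1,\ |\phi-\theta|\le\rho\}.
\]
A tuple $(x,y_1,\dots,y_{k-1})$ is \textbf{$\rho$-thin} if it lies in $C(x,\theta,\rho)$, where $\theta$ is the direction from $x$ to $y_1$. A $k$-element set is $\rho$-thin if some ordering of it is. For fixed $x$ in the unit cube, the $\rho$-thin tuples in the cube with direction in $d\theta$ have measure at most
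\begin{equation}\label{e:thin}
C\rho^{(d-1)(k-2)}\,\omega(d\theta).
\end{equation}

\begin{lemma}\label{L:cones}
Let $d\ge3$ and $x\ne x'$, and let $\theta,\theta'$ be independent with law $\omega$. Then $C(x,\theta,\rho)$ meets $C(x',\theta',\rho)$ with probability at most $C\rho^{d-2}$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $e$ be the direction of $x'-x$. If the cones meet, there are unit vectors $\phi,\phi'$ within $\rho$ of $\theta,\theta'$ such that $e,\phi,\phi'$ are linearly dependent. Hence $|e\wedge\theta\wedge\theta'|\le2\rho$. If $\alpha$ is the angle between $e$ and $\theta$, this says that $\theta'$ is within $2\rho/\sin\alpha$ of the plane spanned by $e$ and $\theta$. Given $\theta$, this has probability at most $C(\rho/\sin\alpha)^{d-2}$. The density of $\alpha$ is proportional to $\sin^{d-2}\alpha$, and the claim follows.
\end{proof}

For the rest of this subsection and the next, we work in $Q=[0,1]^d$, and each shade of species $j$ has intensity $a_jN$, where $N$ is large. Put
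\[
\kappa:=\frac1{(d-1)(d-3)},\qquad r_0:=N^{-(d-2)\kappa}.
\]
The role of these choices is that
\begin{equation}\label{e:r0}
N^{k-1}r_0^{(d-1)(k-2)}=1,\qquad Nr_0^{d-2}=N^{-\kappa},\qquad Nr_0^{d-1}=N^{-(d-1)\kappa}.
\end{equation}
The first identity says that $r_0$ is the width at which thin sets through a given point begin to appear. The second says that crossings are still rare at this width.

Fix $\gamma>0$ sufficiently small in terms of $d$. The constant in an expression $O(\gamma)$ will depend only on $d$. Define
\[
r:=N^\gamma r_0,\qquad \bar r:=N^{2\gamma}r_0,\qquad v:=N^\gamma r_0^{d-1},\qquad \delta:=N^{-d\gamma}.
\]
A \textbf{tube} is the set of points of $Q$ within distance $r/\delta^2$ of a line. Its volume is at most $N^{-1-2\kappa}$. Given a collection of finite sets, a direction $\theta$ is \textbf{blocked at} $x$ if $C(x,\theta,\bar r)$ meets one of their hulls.

\begin{lemma}\label{L:good}
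With probability at least $1-N^{-c}$, the following all hold.
\begin{enumerate}
\item[(G1)] For every point $x$ of the processes, and every non-crossing collection of $\bar r$-thin sets of other points, the directions blocked at $x$ have measure at most $N^{-\kappa/2}$.
\item[(G2)] At most $N^{1-\kappa/2}$ pairs of disjoint $\bar r$-thin sets of points have intersecting hulls.
\item[(G3)] Every tube contains at most $\log N$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:thin}, \eqref{e:r0} and Lemma \ref{L:cones}, the expected number of pairs in (G2) is at most
\[
CN^{2k}\bar r^{\,2(d-1)(k-2)}\bar r^{\,d-2}=N^{1-\kappa+O(\gamma)},
\]
so Markov's inequality applies. For (G3), there are $N^C$ tubes of twice the radius such that each tube lies in one of them. Each of these contains more than $\log N$ points with probability at most $N^{-\kappa\log N}$.

For (G1), fix $x\in Q$. For an $\bar r$-thin set $K$ of points, let $w(K)$ be the measure of the directions that $K$ blocks at $x$. As above,
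\[
\E\sum_K w(K)\le CN^k\bar r^{\,(d-1)(k-2)}\bar r^{\,d-2}=N^{-\kappa+O(\gamma)}.
\]
Since $\#K=d-1$, the set $K\cup\{x\}$ lies in a hyperplane, and almost surely $x\notin\conv K$. Every blocked direction is within $\bar r$ of a direction in this hyperplane. Thus $w(K)\le1/t$, where $t=c/\bar r$.

For a collection $\mathcal K$ of disjoint thin sets, it follows that
\[
\exp\Big(t\sum_{K\in\mathcal K}w(K)\Big)\le\prod_{K\in\mathcal K}\big(1+2tw(K)\big)\le\sum_{\mathcal K'}\prod_{K\in\mathcal K'}2tw(K),
\]
where $\mathcal K'$ ranges over \emph{all} collections of disjoint thin sets. The right side does not depend on $\mathcal K$. By the Mecke formula, its expectation is at most $\exp(2t\,\E\sum_Kw(K))$. So the probability that some $\mathcal K$ has $\sum_{K\in\mathcal K}w(K)>N^{-\kappa/2}$ is at most $\exp(-tN^{-\kappa/2}/2)\le\exp(-N^\kappa)$. Now sum over the points $x$, using the Mecke formula again.
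\end{proof}

\subsection{Covering a given set}

Call a set of points \textbf{balanced} if, within each species, its numbers of points of any two shades differ by at most $N^{2/3}$.

\begin{prop}\label{P:cover}
There are $\eta,c>0$ such that the following holds for large $N$. Let $O\subset Q$ be a fixed box of volume at least $(\log N)^{-5}$. Let $\mathcal B$ be a non-crossing collection of $\bar r$-thin families, and let $U$ be a set of points not covered by $\mathcal B$. Assume that both consist of points outside $O$, and are functions of the points outside $O$.

Then, outside an event of probability $N^{-c}$, the following implication holds. If $U$ is balanced and $\#U\le N^{1-\eta/3}$, then one can add to $\mathcal B$ some $r$-thin families of points of $U\cup O$ so that
\begin{itemize}
\item the collection remains non-crossing;
\item all of $U$ is covered; and
\item at most $N^{1-\eta/2}$ points of $O$ are uncovered.
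\end{itemize}
\end{prop}

\begin{proof}
The constant $\eta\in(0,\gamma/d)$ will be fixed at the end of Step 1. Condition on the points outside $O$, and suppose that $U$ is as stated. We use auxiliary randomness, and examine the points of $O$ in stages. Whenever we invoke (G1)--(G3), we need the condition only for the points examined so far. We abandon the construction if it fails for them, so that the unexamined points remain Poisson. By Lemma \ref{L:good}, this costs probability at most $N^{-c}$ in total.

\medskip\noindent\emph{Needles.}
Partition the sphere into at most $Cr^{1-d}$ sets of diameter at most $r$. Seen from a point $x\in Q$, this divides $O$ into sectors. From each sector cut out, in a fixed measurable way, as many disjoint sets of volume $v$ as possible. These are the \textbf{cells} of $x$. They cover $O$ except for volume at most $Cvr^{1-d}\le CN^{-2\gamma}$.

A \textbf{needle at $x$} is a family consisting of $x$ and $k-1$ points in a single cell of $x$, in which all distances are at least $\delta$. Needles are $r$-thin. We record two facts.
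\begin{enumerate}
\item[(a)] A ball of radius $\delta$ contains at most a fraction $C\delta r^{d-1}/v=CN^{-2\gamma}$ of a cell. So $k-1$ independent uniform points of a cell satisfy the distance condition with probability at least $1-CN^{-2\gamma}$.
\item[(b)] A needle lies within $Cr$ of a line, so it lies in the tube about the line through any two of its points.
\end{enumerate}

Put $L=\lceil2/\eta\rceil$ and $\nu=N^{1-\eta}$. By independent thinning, set aside $L$ \textbf{reserves} in $O$, each having intensity $\nu$ in every species and shade.

\medskip\noindent\emph{Step 1: covering almost all non-reserve points.}
Fix a species. Let $n=N^{1-o(1)}$ be the expected number of non-reserve points of each of its shades in $O$. Let $u$ be the largest number of points of one of its shades in $U$. Put
\[
\beta:=\frac{k-1}{k}(n+u),\qquad\text{so that}\qquad 0<\beta<n\quad\text{and}\quad u+n-\beta=\frac\beta{k-1}.
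\]
Put each non-reserve point of this species in the \textbf{pool} with probability $\beta/n$, independently. Call the other non-reserve points of the species, together with its points in $U$, \textbf{apexes}.

Condition on the apexes, and let $a$ be their number. Except with probability $N^{-c}$, the number of apexes of each shade is within $2N^{2/3}$ of $\beta/(k-1)$, and the pool size is within $N^{2/3}$ of $k\beta$. By (G3) we may assume that every tube has at most $\log N$ apexes.

Consider the hypergraph whose edges are the needles at apexes whose other points lie in the pool. Put
\[
p:=v/|O|,\qquad \Delta:=\beta^{k-1}p^{k-2}=N^{(k-2)\gamma+o(1)},\qquad \Delta':=\lceil(1+N^{-\gamma})\Delta\rceil.
\]
By (a), each apex has expected degree between $(1-N^{-\gamma})\Delta$ and $\Delta$. A pool point inserted at any fixed location lies in at most one cell of each apex. There are at most $(1+N^{-1/4})\beta$ apexes of the other $k-1$ shades. So its expected degree is at most $(1+N^{-1/4})\beta(\beta p)^{k-2}\le\Delta'$.

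The variance of either degree is at most the expected number of ordered pairs of edges through the vertex that share a further pool point. Insert one edge. By (b), any edge sharing two points with it lies in one of $\binom k2$ tubes. Each such tube has at most $\log N$ apexes, and a Poisson number of further pool points with mean at most $1$. So the expected number of such edges is at most $C\log N$. Hence both variances are at most $C\Delta\log N$.

At every vertex of degree greater than $\Delta'$, delete edges to remove the excess. The expected number of deleted edges is at most $CN\sqrt{\Delta\log N}$. Write the number of remaining edges as $a\Delta'-Y$. Each edge contains one apex, so $Y\ge0$, and the above estimates give $\E Y\le N^{1-\gamma/3}\Delta$. Thus $Y\le N^{1-\gamma/4}\Delta$ except with probability $N^{-c}$.

By (b) and (G3), all codegrees are at most $(\log N)^k\le\sqrt{\Delta'}$. Proposition \ref{P:MR} now gives a set of disjoint edges that covers all but $N^{1-c_1\gamma}$ apexes, for some $c_1=c_1(d)\in(0,1/4)$. Each edge uses $k-1$ pool points, and the pool size is within $CN^{2/3}$ of $(k-1)a$. So at most $CN^{1-c_1\gamma}$ pool points are uncovered.

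Do this for each species. Then discard every chosen needle whose hull meets that of another chosen needle or of a member of $\mathcal B$. By (G2), at most $2N^{1-\kappa/2}$ needles are discarded. Fix $\eta=c_1\gamma/d$. We now have a non-crossing collection that leaves at most $N^{1-3\eta}$ uncovered points among $U$ and the non-reserve points of $O$.

\medskip\noindent\emph{Step 2: covering the rest of $U$.}
We perform $L$ rounds, each using one fresh reserve. Consider one round, and condition on the past. Let $U'$ be the uncovered part of $U$, so that $\#U'\le N^{1-3\eta}$. By (G1) and (G3), we may assume that at each $x\in U'$ the current collection blocks directions of measure at most $N^{-\kappa/2}$, and that each tube contains at most $\log N$ points of $U'$.

A cell of $x\in U'$ is \textbf{open} if it contains a point whose direction from $x$ is not blocked. A needle in an open cell crosses no current family. The other cells have total volume at most $CN^{-\kappa/2}$, so at least $|O|/(2v)$ cells are open. Put
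\[
D:=\nu^{k-1}v^{k-2}=N^{(k-2)\gamma-(k-1)\eta}\ge N^{2\eta}.
\]
Since $\nu v\le1$, fact (a) shows that each open cell contains a needle of reserve points with probability at least $c(\nu v)^{k-1}$. These events are independent for different cells. So, except with probability $\exp(-N^\eta)$, the point $x$ has at least $c|O|D$ needles in open cells. If so, it proposes one of them uniformly at random, independently of the other points of $U'$. A proposal is accepted if it crosses no other proposal.

Fix $x\in U'$. We bound the expected number of crossing pairs made up of a needle at $x$ and a needle at some other $x'\in U'$, both using the current reserve. The expected number of needles at $x$ is at most $D$. There are three cases.
\begin{itemize}
\item Pairs with no common point contribute at most $N\cdot C\nu^{2(k-1)}r^{2(d-1)(k-2)}r^{d-2}=D^2N^{-\kappa+O(\gamma)}$, by \eqref{e:thin} and Lemma \ref{L:cones}.
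\item Pairs with exactly one common point contribute at most $\#U'\cdot kD(\nu v)^{k-2}\le kD^2N^{-2\eta}$.
\item Pairs with two or more common points contribute at most $CD\log N$, by (b), as in Step 1.
\end{itemize}
Given the reserve, any such pair is proposed with probability at most $(c|O|D)^{-2}$. Therefore $x$ stays uncovered with probability at most
\[
\exp(-N^\eta)+C|O|^{-2}\big(N^{-\kappa+O(\gamma)}+N^{-2\eta}\log N\big)\le N^{-\eta}.
\]
After $L$ rounds, the probability that the construction has not been abandoned and some point of $U$ is uncovered is at most $N\cdot N^{-\eta L}\le1/N$.

Finally, the reserves contain at most $CN^{1-\eta}$ points, except with probability $N^{-c}$. So at most $N^{1-\eta/2}$ points of $O$ are uncovered.
\end{proof}

\subsection{The hierarchy}

We use the blocks and heirs of \cite[Section 5]{H}. Put $\ell_i=(i+1)^2$ for $i\ge1$. The \textbf{$0$-blocks} are the half-open unit cubes of a uniformly shifted grid. The \textbf{$i$-blocks} form a grid obtained by grouping the $(i-1)$-blocks into rows of $\ell_i$ consecutive ones, in coordinate direction $i$ modulo $d$. The offset of the grouping is uniform. All these choices are independent of each other and of the points. The law of the hierarchy is translation-invariant.

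The $(i-1)$-blocks in an $i$-block $A$ are its \textbf{children}, and the first of them is its \textbf{heir} $H(A)$. The volume of $A$ is $N_i=\ell_1\cdots\ell_i$. Note that $\log N_i\ge i$, and hence $\ell_i\le4\log^2N_i$.

Identify $A$ with the unit cube by scaling and translating the coordinates, so that the preceding subsections apply with $N=N_i$. For $i$ at least a large constant, a \textbf{solution} for $A$ is a non-crossing collection of families in $A$ such that:
\begin{itemize}
\item all points of $A\setminus H(A)$ are covered;
\item at most $2N_i^{1-\eta/2}$ points of $A$ are uncovered; and
\item every family whose hull meets $H(A)$ is $r$-thin, in the coordinates of $A$.
\end{itemize}

We choose solutions recursively. Suppose that all non-heir children of $A$ have solutions, and that some solution for $A$ contains all their chosen solutions. Then we choose such a solution, and say that $A$ \textbf{inherits}. Otherwise we choose any solution, if there is one. There are finitely many options, and we take the lexicographically first. The choice is then translation-equivariant, and depends only on the blocks and the points in $A$.

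\begin{lemma}\label{L:inherit}
For large $i$, and conditionally on the hierarchy, an $i$-block inherits with probability at least $1-N_i^{-c}$.
\end{lemma}

\begin{proof}
Let $A$ be the block, and write $H=H(A)$. By Chebyshev's inequality, the set of all points in $A\setminus H$ is balanced except with probability $N_i^{-c}$. Removing families from a set does not affect whether it is balanced.

We first show that $A$ has a solution, except with probability $N_i^{-c}$. Apply Proposition \ref{P:cover} with $O=A\setminus H$ and with $U$ and $\mathcal B$ empty. Choose the resulting collection as a function of the points of $A\setminus H$. Then apply the proposition again, with $O=H$, with this collection as $\mathcal B$, and with its uncovered points as $U$. The result is a solution.

It follows that all non-heir children of $A$ have solutions, except with probability $\ell_iN_{i-1}^{-c}$. Suppose they do, and let $U$ be the set of points they leave uncovered. Then $\#U\le2\ell_iN_{i-1}^{1-\eta/2}\le N_i^{1-\eta/3}$.

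Let $T$ be the union of the heirs of all the children of $A$. Consecutive levels use different directions, so $T$ is a box. It contains both $U$ and $O:=H(H)$, and $O$ has relative volume $1/(\ell_i\ell_{i-1})\ge(\log N_i)^{-5}$. Let $\mathcal B$ consist of those families in the solutions of the non-heir children whose hulls meet $T$. These are $r(N_{i-1})$-thin in the coordinates of their own blocks. Passing to the coordinates of $A$ increases distances between directions by a factor of at most $2\ell_i$. Since $2\ell_i\,r(N_{i-1})\le\bar r(N_i)$, the members of $\mathcal B$ are $\bar r$-thin in $A$.

Apply Proposition \ref{P:cover} to $O$, $U$ and $\mathcal B$. The new families lie in the convex set $T$, so they also avoid the old families outside $\mathcal B$. Apply the proposition once more to the box $H\setminus O$, with $U$ and $\mathcal B$ empty. This box is disjoint from $T$ and from the other children. The old and new families together form a solution for $A$. The total failure probability is at most $N_i^{-c}$, after decreasing $c$.
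\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Necessity is \cite[Theorem 1(i)]{AAH}. For sufficiency, fix $z\in\mathbb Z^d$. The $(i-1)$-block containing $z$ is an heir with probability $1/\ell_i$, which is summable. By Lemma \ref{L:inherit} and the Borel--Cantelli lemma, almost surely, for all large $i$, the $i$-block containing $z$ inherits and $z$ is not in its heir. Every $0$-block contains a point of $\mathbb Z^d$, so the same holds for all points of $\R^d$ simultaneously.

Each Poisson point is therefore covered in the solutions of all large blocks containing it, and its family is eventually constant. These limiting families partition the points. Any two of them eventually lie in one solution or in disjoint blocks, so they do not cross. The construction is translation-invariant.
\end{proof}

\section{The crossing inequality}\label{s:cross}

We will reduce \eqref{e:cross} to simplices passing through a common point. For these we need the following inequality, which for $d=2$ and $m=1$ is a form of Busemann's random simplex inequality \cite{B}. For $d\times m$ matrices $M,M'$, put
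\[
W(M,M'):=\det\big(MM^T+M'M'^T\big)^{1/2}.
\]

\begin{prop}\label{P:det}
Let $d\ge2$ and $m\ge d-1$. Let $M,M'$ be independent random $d\times m$ matrices with a common compactly supported density that is bounded by $F$. Then $\E W(M,M')\ge cF^{-1/m}$, where $c>0$ depends only on $d$ and $m$.
\end{prop}

The proof bounds the entropy of $M$ one row at a time. The main terms telescope. What remains is an error coming from the number of scales over which the rows are spread. This error is logarithmic in the spread, and we show that the inequalities used along the way have slack that is linear in the spread.

\subsection{Two lemmas on deviations}

Write $h$ for differential entropy. For an integrable random variable put $\dev X:=\E|X-\E X|$. This is a seminorm. The two-sided comparison in the next proof is modelled on Ionescu's endpoint Kunze--Stein estimate \cite{I}.

\begin{lemma}\label{L:slack}
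Let the real random variable $\xi$ have conditional density $g(\cdot\mid Z)$ given $Z$, and suppose that $\iota:=-\log g(\xi\mid Z)$ is integrable. Let $(Z',\xi')$ be an independent copy of $(Z,\xi)$. Let $\rho$ be an integrable random variable such that $|\xi-\xi'-a(Z,Z')|\le e^\rho$ almost surely, for some measurable function $a$. Then
\[
0\le\dev\rho\le6\big(\E\rho-h(\xi\mid Z)+C_0\big),
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\Theta:=\frac12(\iota+\iota')+\frac14|\iota-\iota'|-\rho$, and let $l\ge0$ be an integer. On the event that $l\le\iota'-\iota<l+1$ and $\Theta>s$, we have
\[
|\xi-\xi'-a(Z,Z')|\le e^{\iota+3(l+1)/4-s}\qquad\text{and}\qquad g(\xi'\mid Z')\le e^{-\iota-l}.
\]
Given $Z$, $Z'$ and $\xi$, this has probability at most $2e^{3/4-l/4-s}$. Sum over $l$, and argue symmetrically when $\iota\ge\iota'$. We obtain $\P(\Theta>s)\le Ce^{-s}$, and so $2\E\Theta_+\le C_0$ for an absolute constant $C_0$.

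Since $\E\iota=h(\xi\mid Z)$, the definition of $\Theta$ gives
\[
\tfrac14\E|\iota-\iota'|+\E|\Theta|=\E\rho-h(\xi\mid Z)+2\E\Theta_+.
\]
It also gives $\dev\rho\le\dev\iota+\frac12\E|\iota-\iota'|+2\E|\Theta|$. As $\dev\iota\le\E|\iota-\iota'|$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:minmax}
Let $\tau,\tau'$ be independent, identically distributed and integrable. For $a\ge1$, put $\phi(\tau,\tau'):=a\min(\tau,\tau')-\max(\tau,\tau')$. Then $\dev\tau\le6\dev\phi(\tau,\tau')$.
\end{lemma}

\begin{proof}
Let $x\le y\le z$ be the order statistics of three independent copies of $\tau$. Then $\phi(x,y)-\phi(x,z)=z-y$ and $\phi(y,z)-\phi(x,z)=a(y-x)$. So $z-x$ is at most twice the sum of $|\phi-\E\phi|$ over the three pairs. Finally, $\dev\tau\le\E|\tau-\tau'|\le\E(z-x)$.
\end{proof}

\subsection{Random determinants}

\begin{proof}[Proof of Proposition \ref{P:det}]
Let $u_1,\dots,u_d\in\R^m$ be the rows of $M$, and let $A_j$ be the Gram matrix of the first $j$ rows. Primes denote the corresponding objects for $M'$. Put
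\[
P_j:=(\det A_j)^{1/2},\qquad W_j:=\det(A_j+A_j')^{1/2},\qquad R_j:=W_j/W_{j-1},
\]
with $P_0=W_0=1$. Thus $W:=W(M,M')=W_d$. Write
\[
u_j=\sum_{i<j}b_{j,i}u_i+y_j,
\]
with $y_j$ orthogonal to the earlier rows, and put $t_j:=|y_j|=P_j/P_{j-1}$ and $\tau_j:=\log t_j$. Almost surely all $W_j$ are positive, and $t_j>0$ for $j\le d_*:=\min(d,m)$. If $m=d-1$ then $t_d=0$, and terms involving $\tau_d$ or $P_d$ below are to be omitted.

The logarithm of the absolute value of a non-zero polynomial is locally integrable, so the logarithms of all the geometric quantities below are integrable. The conditional informations of the coordinates of the $b_j$ and $y_j$ are also integrable. Indeed, each has an integrable positive part, because these variables have finite logarithmic moments, and their sum differs from the information of $M$ by an integrable Jacobian term.

\medskip\noindent\emph{Widths.}
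The number $R_j$ is the distance in $\R^{2m}$ from $(u_j,u_j')$ to the span of the vectors $(u_i,u_i')$ with $i<j$. Minimizing the resulting quadratic form gives
\begin{equation}\label{e:R}
R_j^2=t_j^2+t_j'^2+(b_j-b_j')^TG_{j-1}^{-1}(b_j-b_j'),\qquad G_{j-1}:=A_{j-1}^{-1}+A_{j-1}'^{-1},
\end{equation}
where the last term is absent for $j=1$.

Fix $j\ge2$. Factor $G_{j-1}=\Gamma\Gamma^T$, where $\Gamma$ is upper triangular with positive diagonal. By \eqref{e:R}, $b_j-b_j'=\Gamma z$ for some $z$ with $|z|\le R_j$. The coordinates $z_l$ with $l>i$ are determined by the earlier rows and by the $b_{j,l},b'_{j,l}$ with $l>i$. So Lemma \ref{L:slack} applies with
\[
\xi=b_{j,i},\qquad Z=\big(u_1,\dots,u_{j-1},(b_{j,l})_{l>i}\big),\qquad \rho=\rho_{j,i}:=\log(\Gamma_{ii}R_j).
\]
Let $\sigma_{j,i}:=\E\rho_{j,i}-h(\xi\mid Z)+C_0$. Then
\begin{equation}\label{e:dev}
0\le\dev\rho_{j,i}\le6\sigma_{j,i}.
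\end{equation}

We need to know the last of these widths, and their product. The last diagonal entry of $G_{j-1}$ is $t_{j-1}^{-2}+t_{j-1}'^{-2}$, and $(\det G_{j-1})^{1/2}=W_{j-1}/(P_{j-1}P_{j-1}')$. Hence
\begin{align}
\rho_{j,j-1}&=\log R_j-\min(\tau_{j-1},\tau_{j-1}')+O(1),\label{e:last}\\
\rho_j:=\sum_{i<j}\rho_{j,i}&=(j-1)\log W_j-(j-2)\log W_{j-1}-\log(P_{j-1}P_{j-1}').\label{e:vol}
\end{align}

\medskip\noindent\emph{Entropy.}
Given the earlier rows, $y_j$ lies in a subspace of dimension $m-j+1$, and $du_j=P_{j-1}\,db_j\,dy_j$. Apply Gibbs' inequality to $y_j$, with the reference density proportional to
\[
|y|^{-(m-j+1)}\exp\Big(-\frac{\big|\log|y|-\E\tau_j\big|}{1+\dev\tau_j}\Big).
\]
It shows that, for $j\le d_*$, the conditional entropy of $y_j$ is at most $(m-j+1)\E\tau_j+\log(1+\dev\tau_j)+C$. By the chain rule,
\[
h(M)\le\sum_{j=2}^d\Big(\E\rho_j-\sum_{i<j}\sigma_{j,i}+\E\log P_{j-1}\Big)+\sum_{j=1}^{d_*}\Big((m-j+1)\E\tau_j+\log(1+\dev\tau_j)\Big)+C.
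\]
In the first sum, the terms of \eqref{e:vol} involving the $W_j$ telescope to $(d-1)\E\log W$. The terms involving the $P_j$ add up to $-\sum_{j<d}\E\log P_j=-\sum_{j<d}(d-j)\E\tau_j$. Therefore
\begin{equation}\label{e:chain}
h(M)\le(d-1)\E\log W+(m-d+1)\E\log P_d-\sum_{i<j}\sigma_{j,i}+\sum_{j\le d_*}\log(1+\dev\tau_j)+C.
\end{equation}
Define the total slack
\[
\Sigma:=1+\E\log\frac{\E W}{W}+(m-d+1)\,\E\log\frac W{P_d}+\sum_{i<j}\sigma_{j,i}.
\]
Every summand is non-negative, by Jensen's inequality, the bound $W\ge P_d$, and \eqref{e:dev}. So \eqref{e:chain} implies
\begin{equation}\label{e:final}
m\log\E W-h(M)\ge\Sigma-\sum_{j\le d_*}\log(1+\dev\tau_j)-C.
\end{equation}
We will show that $\dev\tau_j\le C\Sigma$ for all $j\le d_*$. The right side of \eqref{e:final} is then bounded below by a constant. Since $h(M)\ge\log(1/F)$, this proves the proposition.

\medskip\noindent\emph{The slack controls the scales.}
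Write $X\approx Y$ if $\dev(X-Y)\le C\Sigma$, and put $\underline\tau_j=\min(\tau_j,\tau_j')$ and $\overline\tau_j=\max(\tau_j,\tau_j')$. By \eqref{e:R}, \eqref{e:dev} and \eqref{e:last},
\begin{equation}\label{e:Rs}
\log R_1\approx\overline\tau_1,\qquad \log R_{j+1}\approx\underline\tau_j\quad(1\le j\le d-1).
\end{equation}
For $2\le j\le d-1$, \eqref{e:dev} and \eqref{e:vol} give
\[
0\approx\rho_{j+1}-\rho_j=j\log R_{j+1}-(j-2)\log R_j-\underline\tau_j-\overline\tau_j.
\]
Combining this with \eqref{e:Rs},
\[
(j-1)\underline\tau_j-\overline\tau_j\approx(j-2)\underline\tau_{j-1}.
\]
The right side vanishes for $j=2$, and in general $\dev\underline\tau_{j-1}\le4\dev\tau_{j-1}$. So Lemma \ref{L:minmax} and induction give $\tau_j\approx0$ for $2\le j\le d-1$.

Next, $Y:=\log(W/\E W)$ satisfies $\E Y_+\le\E e^Y=1$ and $-\E Y\le\Sigma$. Hence $\E|Y|\le\Sigma+2$, and $\log W\approx0$. But by \eqref{e:Rs},
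\[
\log W=\sum_{j=1}^d\log R_j\approx\overline\tau_1+\underline\tau_1=\tau_1+\tau_1'.
\]
By independence, $\dev\tau_1\le\dev(\tau_1+\tau_1')\le C\Sigma$.

Finally, suppose $m\ge d$. Then $\log(W/P_d)$ is non-negative with mean at most $\Sigma$, so $\log P_d\approx\log W\approx0$. Hence $\tau_d=\log P_d-\sum_{j<d}\tau_j\approx0$.
\end{proof}

\subsection{From determinants to crossings}

\begin{proof}[Proof of \eqref{e:cross}]
Put $m=k-1$. Describe a tuple by its first point $x_0$ and the $d\times m$ matrix $M$ whose columns are the vectors from $x_0$ to the other points. Its hull is $x_0+M\Delta$, where $\Delta$ is now the standard simplex in $\R^m$. Let $s,s'$ be independent and uniform on $\Delta$, and define
\[
f_x(M):=\P\big((x-Ms,M)\in S\big),\qquad \mu_x:=\int f_x(M)\,dM.
\]
Then $0\le f_x\le1$ and $f_x$ has bounded support. By convexity, $f_x=0$ for $x\notin Q$. By Fubini's theorem, $\int_Q\mu_x\,dx=|S|$.

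Fix $M,M'$ with $W(M,M')>0$, and let $\psi$ be the density of $Ms-M's'$. The linear map $(s,s')\mapsto Ms-M's'$ has Jacobian $W(M,M')$, and the sections of $\Delta\times\Delta$ have bounded volume. So $\psi\le C/W(M,M')$. Also $\psi$ vanishes off $M\Delta-M'\Delta$, and the two hulls meet exactly when $x_0'-x_0$ lies in this set. Thus
\[
\mathbf 1\{(x_0,M)\text{ crosses }(x_0',M')\}\ge c\,W(M,M')\,\psi(x_0'-x_0).
\]
Integrate over $S\times S$, and substitute $x=x_0+Ms=x_0'+M's'$. This gives
\begin{equation}\label{e:local}
\cro(S)\ge c\int_Q\iint W(M,M')f_x(M)f_x(M')\,dM\,dM'\,dx.
\end{equation}
When $\mu_x>0$, the probability density $f_x/\mu_x$ is bounded by $1/\mu_x$. By Proposition \ref{P:det}, the inner integral is at least $c\mu_x^{2+1/m}$. Jensen's inequality on $Q$ completes the proof.
\end{proof}

To see that \eqref{e:cross} fails for $3\le k<d$, let $S$ be the set of $\rho$-thin $k$-tuples. Then $|S|$ has order $\rho^{(d-1)(k-2)}$, while Lemma \ref{L:cones} gives $\cro(S)\le C|S|^2\rho^{d-2}$. Now let $\rho\to0$, noting that $(d-2)(k-1)-(d-1)(k-2)=d-k>0$. For $k=2<d$, the crossing pairs form a null set.

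The passage from crossings to counting is a measure-theoretic version of the arguments of \cite{ACNS} and of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{L:container}
Let $k\ge2$. Consider an atomless probability space with a symmetric measurable relation called crossing, such that \eqref{e:cross} holds for all measurable $S$. Let $p_s$ be the probability that $s$ independent elements are pairwise non-crossing. Then
\[
\sum_{s\ge0}\frac{p_sz^s}{s!}\le\exp\big(Cz^{1/k}\big)\qquad\text{for all }z\ge1,
\]
where $C$ depends only on $k$ and the constant in \eqref{e:cross}.
\end{lemma}

\begin{proof}
Put $m=k-1$. Define $Z(S)$ as the same series, with $p_s$ replaced by the measure of the non-crossing $s$-tuples in $S^s$. Let $\zeta(\mu)$ be the supremum of $Z(S)$ over sets of measure $\mu$. Then $\zeta$ is non-decreasing and $\zeta(\mu)\le e^{z\mu}$.

Let $|S|=\mu$, and put $\delta(\mu):=c_1\mu^{k/m}$, where $c_1\le1/2$ is a small constant. Let $S_x$ be the set of elements of $S$ that cross $x$. The set $S':=\{x\in S:|S_x|<\delta(\mu)\}$ satisfies
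\[
c|S'|^{2+1/m}\le\cro(S')\le\delta(\mu)|S'|,
\]
so $|S'|\le\mu/2$ if $c_1$ is small enough. Choose $H\subset S\setminus S'$ of measure $\delta(\mu)$. A non-crossing tuple either avoids $H$ or has an element in $H$. Hence
\[
Z(S)\le Z(S\setminus H)+z\int_HZ(S\setminus S_x)\,dx,
\]
and therefore $\zeta(\mu)\le(1+z\delta(\mu))\,\zeta(\mu-\delta(\mu))$.

Iterate this from $\mu=1$ until $\mu\le\mu_0:=z^{-m/k}$. For $i\ge0$, the number of steps taken with $\mu\in(2^i\mu_0,2^{i+1}\mu_0]$ is at most $C(2^i\mu_0)^{-1/m}=C2^{-i/m}z^{1/k}$. Each of them contributes a factor of at most $1+2^{(i+1)k/m}$. Thus
\[
\log\zeta(1)\le z\mu_0+Cz^{1/k}\sum_{i\ge0}(i+1)2^{-i/m}\le Cz^{1/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cross}]
It remains to bound $p_s$. Taking $z=s^k$ in Lemma \ref{L:container} gives $p_s\le s!\,s^{-ks}e^{Cs}\le e^{Cs}s^{-(k-1)s}$. For the lower bound, cut $Q$ into $s$ slabs of equal volume. With probability $s!\,s^{-ks}$, the $s$ tuples lie in the interiors of distinct slabs.
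\end{proof}

\section{The rigid case}\label{s:rigid}

\subsection{Counting non-crossing collections}

Call a non-crossing collection of sets of size at least $d$ a \textbf{system}.

\begin{proof}[Proof of Theorem \ref{T:count}(i)]
Let $X$ be the number of systems whose members all have size exactly $d$. By \eqref{e:cross} and Lemma \ref{L:container}, with $k=d$ and $z=n^d$,
\[
\E X\le\sum_s\frac{n^{ds}p_s}{s!}\le e^{C_1n}.
\]
Now take any system, and order each member by the first coordinate. Cover the member with windows of $d$ consecutive points, each starting at the last point of the previous window, as long as they fit. Add one final window consisting of its last $d$ points. Taken over all members, the odd-numbered windows, the even-numbered windows and the final windows form three systems of $d$-element sets. These determine the original system, whose members are the connected components of their union. So there are at most $X^3$ systems. By Markov's inequality,
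\begin{equation}\label{e:count}
\P\big(\text{there are more than }e^{3C_1n+3t}\text{ systems}\big)\le e^{-t}.
\end{equation}
Take $t=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}(ii)]
We show that, when the members are large, few points are vertices of their hulls. Let $H$ now denote the binary entropy function. For $\alpha\le1/2$ there are at most $e^{H(\alpha)n}$ subsets of at most $\alpha n$ points. Put $\psi(\alpha):=3C_1\alpha+7H(\alpha)$, and apply \eqref{e:count} to each such subset with $t=2H(\alpha)n$. For each fixed $\alpha$, with probability tending to $1$,
\begin{equation}\label{e:small}
\text{each set of at most $\alpha n$ points carries at most $e^{(\psi(\alpha)-H(\alpha))n}$ systems.}
\end{equation}
In that case there are at most $e^{\psi(\alpha)n}$ systems that cover at most $\alpha n$ points.

Fix $\alpha$ with $\psi(\alpha)\le\eps/2$, and then $\delta\in(0,1)$ with $(1+(d+1)\delta)^d\le1+\alpha/8$. For a convex body $P$, put $P^+:=P+\delta(P-P)$. Since $-P$ lies in a translate of $dP$, we have $|P^+\setminus P|\le\alpha|P|/8$.

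There is $j=j(d,\delta)$ such that every full-dimensional finite set $B$ has a full-dimensional subset $B^0$, of size at most $j$, with $B\subset(\conv B^0)^+$. (This is a kernel in the sense of \cite{AHV}.) Indeed, by John's theorem we may assume that $\conv B$ lies between the balls of radii $1$ and $d$ about the origin. A maximal $(\delta/2)$-separated subset of $B$ then works, because its hull contains the ball of radius $1/2$.

Define the \textbf{shell} of a system of full-dimensional sets to be the union of $P^+\setminus P$ over its hulls $P$. The hulls are disjoint subsets of $Q$, so the shell has volume at most $\alpha/8$. Choose $k>d$ so large that $\alpha':=j/k$ satisfies
\[
\alpha'\le\frac\alpha2,\qquad \psi(\alpha')<\frac\alpha2\log\frac4e,\qquad H(1/k)\le\frac\eps2.
\]
Fix a set of at most $\alpha'n$ indices, condition on the corresponding points, and fix such a system on them. The probability that more than $\alpha n/2$ of the other points fall in its shell is at most $(e/4)^{\alpha n/2}$, by the binomial tail bound. Take a union bound, using \eqref{e:small} for $\alpha'$. With probability tending to $1$, no such system covering at most $\alpha'n$ points has more than $\alpha n/2$ other points in its shell.

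Now take a system whose members $B$ all have size at least $k$. The sets $B^0$ form a system covering at most $\alpha'n$ points. Every vertex of $\conv B$ lies in $B^0$ or in the shell of this system. So the vertex sets of the hulls $\conv B$ form a system covering at most $\alpha n$ points. Together with the set of uncovered points, it determines the original system. The number of possibilities is at most $e^{(\psi(\alpha)+H(1/k))n}\le e^{\eps n}$.
\end{proof}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
Suppose that an invariant non-crossing scheme exists and that all types have size at least $k\ge d$. Write $\theta=\theta(V,\lambda)$. Let $\Lambda$ be a large cube, and let $n$ be the number of points in it.

A point of $\Lambda$ whose family leaves $\Lambda$ is either within distance $R$ of the boundary, or has a family of diameter greater than $R$. By invariance, the points of the second kind have an intensity that tends to $0$ as $R\to\infty$. So the expected number of points whose family leaves $\Lambda$ is $o(|\Lambda|)$. Hence, with probability tending to $1$ as $\Lambda$ grows, the families inside $\Lambda$ form a system that leaves at most $n/k\le n/2$ points uncovered, and all of whose members have allowed types.

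Given $n$, the locations of the points are independent and uniform in $\Lambda$. Given the locations, the colours are independent, with probabilities proportional to $\lambda$. So a fixed system covering at least $n/2$ points has only allowed types with probability at most $\theta^{n/2}$.

By Theorem \ref{T:count}(i) and a union bound, we get a contradiction if $\theta<e^{-2C}$. By Theorem \ref{T:count}(ii), we get one if $\theta<e^{-2\eps}$ and all types have size at least $k(d,\eps)$. These two statements prove the theorem, and with it Theorem \ref{T:main}(ii).
\end{proof}

\section{Packing random boxes}\label{s:box}

\begin{proof}[Proof of Theorem \ref{T:box}]
Describe a box by its lower corner $x_0$ and its vector of side lengths $\ell$. The law of a random box is $2^d$ times Lebesgue measure on the allowed pairs $(x_0,\ell)$. Say that two boxes cross if they meet. We claim that \eqref{e:cross} holds with $k=2$, that is, $\cro(S)\ge c|S|^3$.

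Let $s,s'$ be independent and uniform on $[0,1]^d$, and let $\ell s$ denote the coordinatewise product. The density of $\ell s-\ell's'$ is at most $1/W(\ell,\ell')$, where now $W(\ell,\ell'):=\prod_i\max(\ell_i,\ell_i')$. So the proof of \eqref{e:local} applies, with $f_x(\ell):=\P((x-\ell s,\ell)\in S)$.

Let $\ell,\ell'$ be independent with density $f_x/\mu_x$. Apply Lemma \ref{L:slack} with $\xi=\ell_i$, $Z=(\ell_1,\dots,\ell_{i-1})$ and $\rho=\log\max(\ell_i,\ell_i')$, and sum over $i$. This gives
\[
\E\log W(\ell,\ell')\ge h(\ell)-dC_0\ge\log\mu_x-dC_0.
\]
So the inner integral in \eqref{e:local} is at least $c\mu_x^3$, and the claim follows from Jensen's inequality.

Finally, by Lemma \ref{L:container} with $z=en$,
\[
\exp(\E B_n)\le\E e^{B_n}\le\sum_s\binom ns p_se^s\le\exp\big(C\sqrt n\big).\qedhere
\]
\end{proof}

\section{Open questions}\label{s:open}

\paragraph{Rainbow families.}
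For $d\ge3$, what is the largest number of colours for which invariant non-crossing rainbow families exist? We have shown that it is finite and at least $d-1$. Finite sets in general position with $d$ equal colour classes always have a non-crossing rainbow partition \cite{AA}, so $q=d$ is a natural next case.

\paragraph{Tails and factors.}
The scheme of Section \ref{s:flex} uses additional randomness, and we have made no attempt to keep its families small. In the flexible case with $d\ge3$, can a non-crossing scheme attain the tail $e^{-cr^d}$ for the typical family diameter that is possible when crossings are allowed \cite{AAH}? Can it be a factor of the points?

\paragraph{The disjointness exponent.}
Theorem \ref{T:cross} determines $p_s$ up to a factor $e^{O(s)}$ when $k\ge d$, and $p_s=1$ when $2k-1\le d$. What is the growth rate of $-\log p_s$ for the intermediate values of $k$?

\paragraph{Triangulations.}
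If each point lies in at most $\Delta$ of the $d$-simplices of a triangulation, then these simplices split into $(d+1)\Delta$ non-crossing collections. So by Theorem \ref{T:count}(i), with high probability, $n$ random points in $Q$ have at most $e^{C\Delta n}$ such triangulations. For $d\ge3$, is the number of all their triangulations at most $e^{Cn}$? Does every one of them have $O(n)$ simplices?

\end{document}
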